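# A short proof of the eigenvalue asymptotics for the Laplacian with frequent nonperiodic alternation of boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Laplacian in a planar domain with the Dirichlet condition on many short boundary arcs of unequal lengths and the Neumann condition elsewhere. We give a short proof of Borisov's two-term eigenvalue asymptotics in the case of a homogenized Neumann or Robin problem. One explicit corrector reduces the question to a regular perturbation of a Robin problem, and no asymptotic expansions are constructed or matched. The proof covers eigenvalues of every multiplicity. For a multiple Robin eigenvalue we show that the original formula needs a correction, and we prove the corrected formula.

## Introduction

In a problem with frequent alternation of boundary conditions, the boundary is divided into many small pieces that carry conditions of two types in turn. As the pieces shrink, the solutions approach those of a problem with a single classical condition. The possible limits were found by Damlamian and Li Ta-Tsien [1], Chechkin [2], and Friedman, Huang and Yong [3], among others. For periodic alternation, eigenvalue asymptotics were obtained by Gadyl'shin [4] and by Borisov and Gadyl'shin [5].

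Nonperiodic alternation in a general planar domain was treated by Borisov [6]; see also the monograph [7]. The central result of [6], Theorem 1.4, gives two terms of the eigenvalue asymptotics when the limiting condition is of Neumann or Robin type. Its proof builds a three-term outer expansion, a four-term boundary layer, and a seven-term inner expansion at each arc. These are matched, their coefficients are bounded with up to three derivatives, and the resulting quasimodes are justified. We know of no other proof.

For a straight strip, estimates of resolvents were proved by Borisov and Cardone [8] and by Borisov, Bunoiu and Cardone [9], [10]. Sharapov [11] considered higher dimensions. In the notation of Section 1, the error in [9], [10] is $O(\varepsilon\kappa|\ln\varepsilon\kappa|)$. It exceeds the second term of the asymptotics, which is of order $\varepsilon\kappa^2$.

In this paper we obtain the asymptotics from a resolvent estimate accurate enough to see that term. Three points make this possible.

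- The lengths of the arcs are built into the Robin coefficient of the comparison operator.
- Each boundary cell carries an exact solution with its own normalization, so there is nothing to match.
- The corrector is estimated only in the weak form, so curvature and uneven spacing require no further terms.

The stretched variables are taken from [6]. The cell solution is Gadyl'shin's function [4], adapted to an off-centre interval. The multiplicative corrector and the identity (3.1) follow [9, Lemma 3.1] and [10, Lemma 3.1]. We prove everything we use from these sources. Only standard facts on Sobolev spaces, elliptic regularity and perturbation theory [12], [13] are quoted.

## 1. Setting of the problem and the main results

Let $\Omega\subset\mathbb R^2$ be a bounded simply connected domain with smooth boundary of length $S$. Let $s$ be the arc length and $\nu$ the outward normal. Put $\varepsilon=2/N$, where $N$ is a large integer. Given points $s_j$ and numbers $a_j,b_j\ge0$, all depending on $\varepsilon$, let $\gamma_\varepsilon$ be the union of the disjoint arcs
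$$\gamma_{\varepsilon,j}=\{-\varepsilon a_j<s-s_j<\varepsilon b_j\},\qquad j=0,\dots,N-1 .$$
The index $j$ is read cyclically. We study the eigenvalues $\lambda_\varepsilon^k$ of the problem
$$-\Delta\psi=\lambda\psi\ \text{ in }\Omega,\qquad \psi=0\ \text{ on }\gamma_\varepsilon,\qquad \partial_\nu\psi=0\ \text{ on }\partial\Omega\setminus\overline{\gamma}_\varepsilon .$$
Eigenvalues are listed in ascending order with multiplicity, and functions on $\Omega$ are real-valued.

We write $(\cdot,\cdot)$, $\|\cdot\|$ for the scalar product and norm of $L_2(\Omega)$, and $(\cdot,\cdot)_1$, $\|\cdot\|_1$ for those of $H^1(\Omega)$. The operator $\mathcal H_\varepsilon$ of the problem is given by the form $\|\nabla u\|^2$ on the space $H^1_\varepsilon$ of functions in $H^1(\Omega)$ vanishing on $\gamma_\varepsilon$. Throughout, $\varepsilon$ is sufficiently small. Constants $C$ do not depend on $\varepsilon$ or $j$, but may depend on the index of an eigenvalue.

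We use the assumptions of [6], with fewer bounded derivatives in the first.

**(C0)** There are smooth functions $\theta_\varepsilon$ with $\theta_\varepsilon(s+S)=\theta_\varepsilon(s)+2\pi$ such that
$$\theta_\varepsilon(s_j)=\theta_\varepsilon(s_0)+\varepsilon\pi j,\qquad 0<c_1\le\theta_\varepsilon'\le c_2,\qquad|\theta_\varepsilon''|\le C,$$
and $\theta_\varepsilon'$ converges uniformly to a function $\theta_0'$.

**(C1)** There are a positive bounded function $\eta=\eta(\varepsilon)$ and a constant $c_3>0$ such that $c_3\eta\le a_j+b_j\le2c_2^{-1}\eta$ for all $j$.

The Neumann and Robin limits correspond to the condition
$$\kappa:=-\frac1{\varepsilon\ln\eta}\to A\ge0. \tag{1.1}$$
We write $\kappa=A+\mu$. Note that $\kappa>0$ and $\eta\to0$.

For a bounded function $p\ge0$ on $\partial\Omega$, let $\mathcal H(p)$ be the operator $-\Delta$ with the condition $\partial_\nu u+pu=0$, and let $\lambda^k(p)$ be its eigenvalues. Put
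$$\lambda_0^k=\lambda^k(A\theta_0'),\qquad \Lambda_0^k=\lambda^k(\kappa\theta_\varepsilon').$$
Let $\Psi_0^k$ be orthonormal eigenfunctions of $\mathcal H(\kappa\theta'_\varepsilon)$ corresponding to $\Lambda_0^k$.

The lengths of the arcs are described by
$$d_j=\frac{a_j+b_j}{2\eta},\qquad d^j=\frac{\theta_\varepsilon(s_j+\varepsilon b_j)-\theta_\varepsilon(s_j-\varepsilon a_j)}{2\varepsilon\eta},\qquad\delta_*=\max_j|d_{j+1}-d_j| .$$
Fix a smooth function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[3/4,\infty)$. Interpolate the numbers $d^j$ by
$$\mathsf f_\varepsilon(\theta)=d^{j+1}-\chi\Big(\frac{\theta-\theta_\varepsilon(s_j)}{\varepsilon\pi}\Big)(d^{j+1}-d^j),\qquad0\le\theta-\theta_\varepsilon(s_j)\le\varepsilon\pi .$$
Finally, set
$$g(s)=\ln\mathsf f_\varepsilon(\theta_\varepsilon(s)),\qquad \Lambda_1^{kl}=\kappa^2\int_{\partial\Omega}\Psi_0^k\Psi_0^l\,g\,\theta_\varepsilon'\,ds,\qquad\rho=\varepsilon^{3/2}\kappa+\varepsilon\kappa^2\delta_* .$$

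**Theorem 1.1.** *Assume (C0), (C1) and (1.1). Let $\lambda_0$ be an eigenvalue of $\mathcal H(A\theta_0')$ and let $K=\{k:\lambda_0^k=\lambda_0\}$. Denote by $m^k$, $k\in K$, the eigenvalues of the matrix*
$$M=\operatorname{diag}(\Lambda_0^k)_{k\in K}+\varepsilon\,(\Lambda_1^{kl})_{k,l\in K}.$$
*Then for $k\in K$ we have $\lambda_\varepsilon^k\to\lambda_0$ and*
$$\lambda_\varepsilon^k=m^k+O(\rho). \tag{1.2}$$
*Suppose also that*
$$\delta_*=o(\varepsilon^{1/2}\kappa^{-1}). \tag{1.3}$$
*Then $\rho=O(\varepsilon^{3/2}\kappa)$, and the asymptotics*
$$\lambda_\varepsilon^k=\Lambda_0^k+\varepsilon\Lambda_1^k+o\big(\varepsilon(A+\mu)\big),\qquad\Lambda_1^k=(A+\mu)^2\int_{\partial\Omega}(\Psi_0^k)^2\ln\mathsf f_\varepsilon(\theta_\varepsilon)\,\theta_\varepsilon'\,ds, \tag{1.4}$$
*holds in each of the following cases:*

*(a) $\lambda_0$ is simple;*

*(b) $A=0$, and $\lambda_0$ has any multiplicity;*

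*(c) $A>0$ and $\Lambda_1^{kl}\to0$ for distinct $k,l\in K$. Here the pairs $(\Lambda_0^k,\Psi_0^k)$, $k\in K$, are numbered so that $\Lambda_0^k+\varepsilon\Lambda_1^k$ is nondecreasing.*

*The coefficient $\Lambda_1^k$ is nonpositive. For fixed $\varepsilon$, the pairs $(\Lambda_0^k,\Psi_0^k)$ can be arranged in branches holomorphic in $\mu$, and $\Lambda_1^k$ is holomorphic along each branch.*

In [6, Theorem 1.4], formula (1.4) is also asserted for multiple $\lambda_0$ and $A>0$ without the condition in (c). In that generality it is false and has to be replaced by (1.2).

**Proposition 1.1.** *There is a family of arcs on the unit circle, satisfying all hypotheses of [6, Theorem 1.4] with $A=1$, for which (1.4) fails at a double eigenvalue $\lambda_0$ for every choice of the $\Psi_0^k$.*

**Remark 1.1.** At a multiple eigenvalue, the eigenfunctions in [6] are made orthogonal on $\partial\Omega$ with the weight $\theta_\varepsilon'$. Solvability of the problem for the next term requires the weight $g\theta_\varepsilon'$ instead, that is, $\Lambda_1^{kl}=0$. If the numbers $\Lambda_0^k$, $k\in K$, coincide, such a basis exists and (c) applies.

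Theorem 1.1 is deduced from the following estimate.

**Theorem 1.2.** *Assume (C0), (C1) and (1.1), and put $q=\kappa(1+\varepsilon\kappa g)\theta_\varepsilon'$. Then*
$$\big\|(\mathcal H_\varepsilon+1)^{-1}-(\mathcal H(q)+1)^{-1}\big\|_{L_2(\Omega)\to L_2(\Omega)}\le C\rho .$$

The same tools give counterparts of the estimates in [6, Theorems 1.1–1.3], where (C1) is not required. Let $\mathcal H_D$ be the Dirichlet Laplacian, with eigenvalues $\lambda_D^k$.

**Theorem 1.3.** *Assume (C0), and let $\eta=\eta(\varepsilon)$ be positive and bounded.*

*(i) If $\min_j a_j+\min_j b_j\ge2c_1^{-1}\eta$, then $\eta\le\pi/2$ and $C\varepsilon\ln\sin\eta\le\lambda_\varepsilon^k-\lambda_D^k\le0$.*

*(ii) If (1.1) holds and $a_j+b_j\le2c_2^{-1}\eta$ for all $j$, then $\lambda_\varepsilon^k\le\Lambda_0^k+C\varepsilon^{3/2}\kappa$. For $A=0$ we have $0\le\lambda_\varepsilon^k-\lambda_0^k\le C\mu$.*

*(iii) If (1.1) holds with $A>0$, and $a_j+b_j\ge2c_1^{-1}\eta_0\eta$ for all $j$, where $\varepsilon\ln\eta_0\to0$, then $\lambda_\varepsilon^k\ge\Lambda_0^k-C\varepsilon(1+|\ln\eta_0|)$.*

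Section 2 constructs the corrector, and Section 3 proves Theorems 1.2 and 1.1. These two sections contain the whole proof of the asymptotics. Theorem 1.3 is proved in Section 4 and Proposition 1.1 in the Appendix.

## 2. The boundary corrector

We begin with one cell. Let $B=(-\pi/2,\pi/2)$, identified with the base of the half-strip $\Pi=B\times(0,\infty)$. The function $\zeta=\sin z$, $z=\xi_1+i\xi_2$, maps $\Pi$ conformally onto the upper half-plane. Let $I$ be an interval with $\overline I\subset B$, and write $\sin I=(c-r,c+r)$. Define
$$J=\zeta-c+\sqrt{(\zeta-c)^2-r^2},\qquad X_I=\ln|J|-\xi_2,\qquad X=\ln|2\zeta|-\xi_2=\ln|1-e^{2iz}| .$$
The root is holomorphic off the slit $[c-r,c+r]$ and behaves like $\zeta$ at infinity. Thus $J$ is the inverse Joukowski map, and $|J|\ge r$ with equality on the slit. Put $\ell(\xi_1)=1-\ln|\sin\xi_1|$.

**Lemma 2.1.** *The function $X_I$ belongs to $H^1(\Pi)\cap W_3^1(\Pi)$ and equals $\ln r$ on $I$. For every $\phi\in H^1(\Pi)$ vanishing on $I$,*
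$$\int_\Pi\nabla X_I\cdot\nabla\phi\,d\xi=\int_B\phi\,d\xi_1,\qquad\text{and}\qquad\int_BX_I\,d\xi_1=0 . \tag{2.1}$$
*If $0\in\overline I$ and $|I|\le2\eta$ with $\eta$ small, then in $\overline\Pi$, with absolute constants,*
$$|X|+|\nabla X|\le Ce^{-\xi_2},\qquad|X_I-X|+|\nabla(X_I-X)|\le C\eta e^{-\xi_2}\qquad\text{for }|\xi|\ge\tfrac14, \tag{2.2}$$
$$|X_I|+\xi_2|\nabla X_I|\le C\ell(\xi_1)e^{-\xi_2/2}. \tag{2.3}$$

**Proof.** We have $J+r^2/J=2(\zeta-c)$ and $|\zeta|^2=\sin^2\xi_1+\sinh^2\xi_2$. The first identity and differentiation give
$$|J-2\zeta|\le2|c|+r,\qquad\big|\nabla\ln|J|\big|=\frac{|\cos z|}{|(\zeta-c)^2-r^2|^{1/2}} . \tag{2.4}$$
Hence the harmonic function $X_I=X+\ln|J/2\zeta|$ is continuous in $\overline\Pi$ and decays exponentially together with its gradient. The gradient has only inverse square root singularities, at the ends of $I$. This gives the stated integrability.

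The function $\ln|J|$ is even in $\operatorname{Im}\zeta$, so its normal derivative vanishes on $\partial\Pi\setminus\overline I$. The outward normal derivative of $X_I$ is therefore $0$ on the vertical sides and $1$ on $B\setminus\overline I$. On $I$ it belongs to $L_{3/2}$. Traces of $H^1$ functions lie in $L_3(B)$, so Green's formula applies and yields the first identity in (2.1). The integral of $X_I$ over a horizontal section of $\Pi$ is an affine function of $\xi_2$ that tends to zero. This proves the second identity.

Now let $0\in\overline I$ and $|I|\le2\eta$, so that $|c|\le r\le\eta$. On the set $\{|\xi|\ge1/8,\ |\xi_1|\le2\}$ we have $|\zeta|\ge e^{|\xi_2|}/C$. By (2.4), the function $\ln|J/2\zeta|$ is harmonic and $O(\eta e^{-|\xi_2|})$ there. The interior gradient estimate gives the second bound in (2.2). The first follows from the formula for $X$. Together they imply (2.3) for $|\xi|\ge1/4$.

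For $|\xi|\le1/4$ we have $2|\zeta|\le|J|+3r\le4|J|$, so $\frac12|\sin\xi_1|\le|J|\le C$. Also, the denominator in (2.4) is at least $\operatorname{Im}\zeta\ge\xi_2/2$. This proves (2.3) in the remaining region. ∎

We now place such cells along $\partial\Omega$. Let $\tau$ be the distance to the boundary. In a fixed thin collar $0<\tau<\tau_0$ put
$$\xi_1=\frac{\theta_\varepsilon(s)-\theta_\varepsilon(s_0)}{\varepsilon}\pmod{\pi N},\qquad\xi_2=\frac{\tau\theta_\varepsilon'(s)}{\varepsilon},\qquad\chi_0=\chi(\tau/\tau_0).$$
By (C0), the Jacobi matrix of $x\mapsto\xi$ in the frame of the unit tangent and inward normal is $\varepsilon^{-1}\theta_\varepsilon'\,(\mathrm{Id}+O(\tau))$. So Dirichlet integrals over the collar in $x$ and in $\xi$ are comparable, and
$$\Big|\int\nabla_xu\cdot\nabla_xv\,dx-\int\nabla_\xi u\cdot\nabla_\xi v\,d\xi\Big|\le C\int\tau|\nabla_xu||\nabla_xv|\,dx . \tag{2.5}$$
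Let $\Pi_j$ and $B_j$ be the translates of $\Pi$ and $B$ by $\pi j$. Functions containing the factor $\chi_0$ are extended by zero beyond the collar. The Cauchy–Schwarz inequality gives
$$\sum_j\|\nabla_\xi(\chi_0u)\|_{L_2(\Pi_j)}\le CN^{1/2}\|u\|_1 . \tag{2.6}$$

In the rest of this section and in Section 3 we assume (C0), (C1) and (1.1). By the mean value theorem, $d^j=\theta_\varepsilon'(\tilde s_j)d_j$ for some $\tilde s_j\in\gamma_{\varepsilon,j}$. Hence $c_1c_3/2\le d^j\le1$ and $|d^{j+1}-d^j|\le C(\delta_*+\varepsilon)$. It follows that
$$-C\le g\le0,\qquad|g'|\le C/\varepsilon,\qquad|g-\ln d^j|\le C(\delta_*+\varepsilon)\ \text{ on }B_j . \tag{2.7}$$
In particular, $q\ge0$ and $\|q\|_{C^1(\partial\Omega)}\le C$.

Put $t=\varepsilon\kappa$, so that $\eta=e^{-1/t}\le t\le C\varepsilon$. In the variable $\xi_1$, the arc $\gamma_{\varepsilon,j}$ is an interval $\pi j+I_j$ with $0\in\overline{I_j}$ and $|I_j|=2\eta d^j$. The half-length of $\sin I_j$ is $r_j=\eta d^j(1+O(\eta^2))$. Therefore
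$$t_j:=-\frac1{\ln r_j}=t+t^2\ln d^j+O(t^3),\qquad\text{while}\qquad q\,ds=(t+t^2g)\,d\xi_1 . \tag{2.8}$$
The agreement of these two expressions is the source of the second term in (1.4).

Let $X_j(\xi)=X_{I_j}(\xi_1-\pi j,\xi_2)$ and $\omega_j=\chi(|\xi_1-\pi j|)$. The function $t_jX_j$ equals $-1$ on the $j$-th arc. We join these functions and define the corrector $V$ by
$$w=\omega_j\,t_jX_j+(1-\omega_j)\,tX\quad\text{in }\Pi_j,\qquad V=\chi_0w .$$
Near the sides of the cells, $w$ is the periodic function $tX$. Thus $V\in W_3^1(\Omega)$, and $V=-1$ on $\gamma_\varepsilon$.

**Lemma 2.2.** *For all $u\in H^1(\Omega)$ and $\phi\in H^1_\varepsilon$,*
$$\|Vu\|\le C\rho\|u\|_1,\qquad\Big|\int_{\partial\Omega}qVu\,ds\Big|\le C\rho\|u\|_1,\qquad\Big|(\nabla V,\nabla\phi)-\int_{\partial\Omega}q\phi\,ds\Big|\le C\rho\|\phi\|_1 .$$

**Proof.** Let $\|u\|_1=\|\phi\|_1=1$. Each of the quantities $\varepsilon^{1/2}t$, $N^{1/2}t^2$ and $\varepsilon^{-1}t^2(\delta_*+\varepsilon)$ is $O(\rho)$. In $\Pi_j$ we have
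$$w-t_jX_j=(1-\omega_j)\big((t-t_j)X+t_j(X-X_j)\big).$$
So (2.2) and (2.8) give
$$|w-t_jX_j|+|\nabla_\xi(w-t_jX_j)|\le Ct^2e^{-\xi_2}. \tag{2.9}$$

*First estimate.* Put $G=|w|+\tau|\nabla_xw|$ in the collar and $G=0$ elsewhere. By (2.3) and (2.9),
$$G\le Ct\,\ell(\xi_1)e^{-c_1\tau/(2\varepsilon)}.$$
On the curves $\tau=\mathrm{const}$, the $L_4$ norms of $\ell(\xi_1)$ are uniformly bounded by periodicity, and those of $u$ by the trace theorem. Hölder's inequality on these curves and integration in $\tau$ yield
$$\|Vu\|\le\|Gu\|\le C\varepsilon^{1/2}t .$$
Taking $u$ constant, we also get $\|G\|\le C\rho$.

*Second estimate.* By (2.3), (2.8) and (2.9), on $B_j$ we have $qV\,ds=(t^2X_j+O(t^3\ell))\,d\xi_1$. Since $d\xi_1=\varepsilon^{-1}\theta_\varepsilon'\,ds$, the remainders contribute $O(t^3/\varepsilon)=O(\rho)$ in total.

The function $X_j$ has zero mean on $B_j$ and is bounded in $L_2(B_j)$. We may therefore subtract from $u$ its mean over the rectangle $B_j\times(0,1)$. The trace and Poincaré inequalities in this rectangle give
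$$\Big|\int_{B_j}X_ju\,d\xi_1\Big|\le C\|\nabla_\xi(\chi_0u)\|_{L_2(\Pi_j)} .$$
By (2.6), the terms $t^2X_j$ contribute $O(N^{1/2}t^2)=O(\rho)$.

*Third estimate.* We have
$$\nabla V\cdot\nabla\phi-\nabla w\cdot\nabla(\chi_0\phi)=\nabla\chi_0\cdot(w\nabla\phi-\phi\nabla w),\qquad|\nabla\chi_0|\le C\tau .$$
The integral of this difference is $O(\|G\|)$. So is the error in (2.5) for the pair $w$, $\chi_0\phi$. Using next (2.9) with (2.6), and then (2.1), we obtain
$$\begin{aligned}(\nabla V,\nabla\phi)&=\sum_j\int_{\Pi_j}\nabla_\xi w\cdot\nabla_\xi(\chi_0\phi)\,d\xi+O(\rho)\\&=\sum_jt_j\int_{\Pi_j}\nabla_\xi X_j\cdot\nabla_\xi(\chi_0\phi)\,d\xi+O(\rho)=\sum_jt_j\int_{B_j}\phi\,d\xi_1+O(\rho).\end{aligned}$$
By (2.7) and (2.8), $|t_j-t-t^2g|\le Ct^2(\delta_*+\varepsilon)$ on $B_j$. Hence the last sum differs from $\int_{\partial\Omega}q\phi\,ds$ by $O(\varepsilon^{-1}t^2(\delta_*+\varepsilon))=O(\rho)$. ∎

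## 3. Asymptotics of the perturbed eigenvalues

**Proof of Theorem 1.2.** Let $\|F\|=1$, $u=(\mathcal H_\varepsilon+1)^{-1}F$ and $v=(\mathcal H(q)+1)^{-1}F$. Then $\|v\|_1\le1$. Since $q$ is bounded in $C^1$, the regularity estimate for the Neumann problem [12, Ch. 2] gives
$$\|v\|_{H^2(\Omega)}\le C\big(\|F\|+\|qv\|_{H^{1/2}(\partial\Omega)}\big)\le C .$$
In two dimensions $H^2(\Omega)\subset W_3^1(\Omega)$, and multiplication maps $W_3^1(\Omega)\times H^1(\Omega)$ continuously into $H^1(\Omega)$. Thus $(1+V)v\in H_\varepsilon^1$. For $\phi\in H^1_\varepsilon$ we also have $V\phi,\,v\phi\in H^1_\varepsilon$ and $\|v\phi\|_1\le C\|\phi\|_1$.

By the product rule,
$$\nabla\big((1+V)v\big)\cdot\nabla\phi=\nabla V\cdot\nabla(v\phi)+\nabla v\cdot\nabla\big((1-V)\phi\big)+2V\nabla v\cdot\nabla\phi .$$
We integrate this equality. Testing the equation for $v$ with $(1-V)\phi$, and the equation for $u$ with $\phi$, we find
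$$\begin{aligned}\big((1+V)v-u,\phi\big)_1={}&\Big[(\nabla V,\nabla(v\phi))-\int_{\partial\Omega}qv\phi\,ds\Big]+\int_{\partial\Omega}qVv\phi\,ds\\&+2(V\nabla v,\nabla\phi)+(2v-F,V\phi).\end{aligned} \tag{3.1}$$
By Lemma 2.2, each of the four terms on the right is at most $C\rho\|\phi\|_1$ in absolute value. The choice $\phi=(1+V)v-u$ gives $\|(1+V)v-u\|_1\le C\rho$. Since $\|Vv\|\le C\rho$, we conclude that $\|u-v\|\le C\rho$. ∎

**Proof of Theorem 1.1.** For uniformly bounded $p,\tilde p\ge0$, the minimax principle and the trace theorem give
$$|\lambda^k(p)-\lambda^k(\tilde p)|\le C\sup|p-\tilde p| . \tag{3.2}$$
So $\Lambda_0^k$ and $\lambda^k(q)$ tend to $\lambda_0^k$ for every $k$. The minimax principle for the two resolvents in Theorem 1.2 gives $|(\lambda_\varepsilon^k+1)^{-1}-(\lambda^k(q)+1)^{-1}|\le C\rho$. Hence
$$\lambda_\varepsilon^k=\lambda^k(q)+O(\rho), \tag{3.3}$$
and $\lambda_\varepsilon^k\to\lambda_0^k$.

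It remains to compare two Robin problems. Consider on $H^1(\Omega)$ the quadratic forms
$$\mathfrak h[u]=\|u\|_1^2+\kappa\int_{\partial\Omega}\theta_\varepsilon'u^2\,ds,\qquad\mathfrak b[u]=\varepsilon\kappa^2\int_{\partial\Omega}g\theta_\varepsilon'u^2\,ds .$$
The eigenvalues of $\mathfrak h$ in $L_2(\Omega)$ are $\Lambda_0^n+1$, and those of $\mathfrak h+\mathfrak b$ are $\lambda^n(q)+1$. Write $u=u_1+u_2$, where $u_1$ is the $L_2$ projection of $u$ onto the span of the $\Psi_0^k$, $k\in K$. Then $\mathfrak h(u_1,u_2)=0$ and $\|u_1\|_1\le C\|u_1\|$. Since $|\mathfrak b(u,v)|\le C\varepsilon\kappa^2\|u\|_1\|v\|_1$, for each fixed $\sigma\in(0,1)$ and small $\varepsilon$ we have
$$|2\mathfrak b(u_1,u_2)+\mathfrak b[u_2]|\le C_\sigma\varepsilon^2\kappa^4\|u_1\|^2+\sigma\mathfrak h[u_2].$$
Thus $\mathfrak h+\mathfrak b$ lies between the two decoupled forms
$$(\mathfrak h+\mathfrak b)[u_1]\pm C_\sigma\varepsilon^2\kappa^4\|u_1\|^2+(1\pm\sigma)\mathfrak h[u_2].$$
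Their eigenvalues are
$$m^k+1\pm C_\sigma\varepsilon^2\kappa^4\quad(k\in K),\qquad(1\pm\sigma)(\Lambda_0^n+1)\quad(n\notin K).$$
The first group tends to $\lambda_0+1$. Fix $\sigma$ so small that the numbers of the second group stay a fixed distance below $\lambda_0+1$ for $n<\min K$, and a fixed distance above it for $n>\max K$. Then the first group occupies exactly the positions $k\in K$. The minimax principle gives $\lambda^k(q)=m^k+O(\varepsilon^2\kappa^4)$. With (3.3), this proves (1.2).

Under (1.3) we have $\rho=O(\varepsilon^{3/2}\kappa)=o(\varepsilon\kappa)$. In case (a), $m^k=\Lambda_0^k+\varepsilon\Lambda_1^k$. In case (b), all entries $\varepsilon\Lambda_1^{kl}$ are $O(\varepsilon\kappa^2)=o(\varepsilon\kappa)$. In case (c), the off-diagonal part of $M$ is $o(\varepsilon\kappa)$. So (1.4) follows from (1.2) in each case.

The inequality $\Lambda_1^k\le0$ follows from $g\le0$. Finally, fix $\varepsilon$ and $g$, and let $\mu$ vary. The form $\mathfrak h$ is affine in $\mu$ and defines a self-adjoint holomorphic family of type (B) with compact resolvent. By the Rellich–Kato theorem [13, Ch. VII, §§3, 4], the eigenvalues and orthonormal eigenfunctions of such a family can be arranged in branches holomorphic near the real axis. The resolvent is holomorphic as a map from $L_2(\Omega)$ to $H^1(\Omega)$, so the branches $\Psi_0^k$ are holomorphic in $H^1(\Omega)$. By the trace theorem, $\Lambda_1^k$ is holomorphic too. ∎

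## 4. Estimates for the rate of convergence

As in [6], we use the fact that enlarging $\gamma_\varepsilon$ cannot decrease any eigenvalue.

**Proof of Theorem 1.3.** (i) The upper bound follows from this monotonicity. After a shift of $\xi_1$, the arcs contain the intervals $\pi j+I$ with $I=(-\eta,\eta)$. The arcs are disjoint, so $\eta\le\pi/2$. If $\eta=\pi/2$, then $\mathcal H_\varepsilon=\mathcal H_D$. Let $\eta<\pi/2$ and put $\beta=|\varepsilon\ln\sin\eta|^{1/2}$.

Take $\phi=X_I-\chi(\xi_2/T)\ln\sin\eta$ in (2.1) and let $T\to\infty$. This gives $\|\nabla X_I\|_{L_2(\Pi)}^2=\pi|\ln\sin\eta|$. Now let $h\in H_\varepsilon^1$. Applying (2.1) to $\chi_0|h|$ in every cell and using (2.6), we get
$$\int_{\partial\Omega}|h|\,ds\le C\beta\|h\|_1 . \tag{4.1}$$

Let $F$ belong to the span of the first $k$ eigenfunctions of $\mathcal H_\varepsilon$, with $\|F\|=1$. Then $\|F\|_{L_4}\le C\|F\|_1\le C$. Put $u=(\mathcal H_\varepsilon+1)^{-1}F$, $v=(\mathcal H_D+1)^{-1}F$ and $h=u-v$. Regularity for the Dirichlet problem [12, Ch. 2] gives $\|v\|_{C^1}\le C\|v\|_{W_4^2}\le C\|F\|_{L_4}\le C$. Since $(h,v)_1=0$, Green's formula and (4.1) yield
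$$\|h\|_1^2=(F,h)=-\int_{\partial\Omega}h\,\partial_\nu v\,ds\le C\beta\|h\|_1 .$$
Hence $(F,v)=(F,u)-\|h\|_1^2\ge(\lambda_\varepsilon^k+1)^{-1}-C\beta^2$ for all such $F$. By the minimax principle, $(\lambda_D^k+1)^{-1}\ge(\lambda_\varepsilon^k+1)^{-1}-C\beta^2$. This proves (i).

(ii) Enlarge the arcs so that $a_j+b_j=2c_2^{-1}\eta$. The new arcs satisfy (C1) with $\delta_*=0$. Formula (3.3) and the inequality $q\le\kappa\theta_\varepsilon'$ give the first assertion. For $A=0$, the $\lambda_0^k$ are the Neumann eigenvalues, so $\lambda_0^k\le\lambda_\varepsilon^k$. Also $\Lambda_0^k\le\lambda_0^k+C\mu$ by (3.2).

(iii) Shrink the arcs so that $a_j+b_j=2c_2^{-1}\eta_0\eta$, and apply (3.3) with $\eta_0\eta$ in place of $\eta$. The parameter $\kappa$ becomes $(\kappa^{-1}-\varepsilon\ln\eta_0)^{-1}=\kappa+O(\varepsilon|\ln\eta_0|)$. The corresponding coefficient $q$ differs from $\kappa\theta_\varepsilon'$ by $O(\varepsilon+\varepsilon|\ln\eta_0|)$. It remains to use (3.2). ∎

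## 5. Appendix

**Proof of Proposition 1.1.** Let $\Omega$ be the unit disc, and take
$$\theta_\varepsilon(s)=s+\varepsilon^2\sin2s,\qquad s_j=\theta_\varepsilon^{-1}(\varepsilon\pi j),\qquad\eta=e^{-1/\varepsilon},\qquad a_j=b_j=\eta\,e^{-2+\sin2s_j}.$$
Then $A=\kappa=1$. Conditions (C0) and (C1) hold with $c_1=1/2$ and $c_2=2$, and each derivative of $\theta_\varepsilon$ is bounded uniformly in $\varepsilon$. Since $\delta_*=O(\varepsilon)$, condition (1.3) holds. By (2.7), $g=-2+\sin2s+O(\varepsilon)$.

The limiting operator $\mathcal H(1)$ has the double eigenvalue $\lambda_0=\lambda_0^2=\lambda_0^3$, with orthonormal eigenfunctions $R(|x|)\sin s$ and $R(|x|)\cos s$. Here $R(1)\ne0$, since otherwise the Robin condition would give $R'(1)=0$ and hence $R\equiv0$. Put $\alpha=\pi R(1)^2>0$.

We have $\theta_\varepsilon'=1+2\varepsilon^2\cos2s$. In the above basis, the form $2\int_{\partial\Omega}\psi^2\cos2s\,ds$ has the matrix $\operatorname{diag}(-\alpha,\alpha)$. Analytic perturbation theory in the parameter $\varepsilon^2$ therefore gives
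$$\Lambda_0^2=\lambda_0-\alpha\varepsilon^2+O(\varepsilon^4),\qquad\Lambda_0^3=\lambda_0+\alpha\varepsilon^2+O(\varepsilon^4).$$
These eigenvalues are simple, so $\Psi_0^2$ and $\Psi_0^3$ are unique up to sign. With suitable signs they converge in $H^1(\Omega)$ to $R\sin s$ and $R\cos s$. Consequently,
$$M=\lambda_0\,\mathrm{Id}+\varepsilon\alpha\begin{pmatrix}-2&1/2\\1/2&-2\end{pmatrix}+o(\varepsilon).$$
By (1.2),
$$\lambda_\varepsilon^2=\lambda_0-\tfrac52\alpha\varepsilon+o(\varepsilon),\qquad\lambda_\varepsilon^3=\lambda_0-\tfrac32\alpha\varepsilon+o(\varepsilon).$$
Formula (1.4) would give $\lambda_0-2\alpha\varepsilon+o(\varepsilon)$ for both eigenvalues. ∎
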